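\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\wx}{\widetilde x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On non-integrability of Hirota-Kimura type discretizations]
{On non-integrability of Hirota-Kimura type discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of rational integrals of a Hirota-Kimura discretization by means of residues taken at the poles of solutions of the differential equation. The bound gives the exact number of integrals for the asymmetric Zhukovski-Volterra system, for all dressing chains of odd period, and for the Gaudin system with at least four spins. It also proves non-integrability for three spins and for Volterra chains with at least five particles.
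\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a quadratic system of differential equations on $\bbC^n$,
\[
\dot x=f(x)=Q(x)+Bx+c,
\]
and let $Q(x,y)$ be the symmetric bilinear form with $Q(x,x)=Q(x)$. Kahan \cite{K} proposed to replace it by
\begin{equation}\label{Kahan}
\frac{\wx-x}{2\ep}=Q(x,\wx)+\frac12B(x+\wx)+c .
\end{equation}
The time step is $2\ep$ throughout. Solving for $\wx$ gives the birational map
\[
\wx=\Phi(x)=x+2\ep\,(1-\ep f'(x))^{-1}f(x).
\]
This construction commutes with affine changes of variables and preserves linear integrals.

Hirota and Kimura \cite{HK,KH} found that the same rule turns the Euler and the Lagrange tops into integrable maps, and in this context $\Phi$ is called the Hirota-Kimura (HK) discretization. Petrera, Pfadler and Suris conjectured in \cite{PPS1} that it preserves algebraic complete integrability in general. In the overview \cite{PPS2} they established integrability, understood as the existence of a full set of integrals, for more than a dozen systems. Several of these are the first members of larger families: the Zhukovski-Volterra system with a special gyrostatic momentum, the Volterra chains with three and four particles, the dressing chain of period three, and the Gaudin system with two spins. For the general gyrostat and for longer chains they reported numerical signs of non-integrability, and left the proof open. The Gaudin system with more spins was not treated.

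Later work has mostly dealt with the construction of integrals. Celledoni, McLachlan, Owren and Quispel \cite{CMOQ} showed that a cubic Hamiltonian on a space with a constant Poisson structure always has a conserved modification; see \cite{GS} for a recent extension. Further integrable cases are given in \cite{CMMOQ,EKV}, and integrals of a prescribed degree can be found by the method of Darboux polynomials \cite{Dar}. Much less is known in the opposite direction. Zander \cite{Z2} classified the integrable maps in a class of planar examples, and a planar counterexample to the conjecture, supported by numerical evidence, appears in \cite{PSZ}. The difficulty is that integrals of all degrees have to be excluded.

Here we give a method that does this in any dimension. Denote by $r$ the maximal number of functionally independent rational integrals of the differential equation, and by $\nu$ the same number for $\Phi$. We call $\ep$ {\em generic} if it is transcendental over the field generated by the coefficients of $f$. This excludes only countably many values.

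\begin{theorem}\label{main}
Let $\ep$ be generic in {\rm(a)} and {\rm(c)}, and any non-zero number in {\rm(b)} and {\rm(d)}.

{\rm(a)} For the asymmetric Zhukovski-Volterra system $(r=2)$ one has $\nu=2$, $1$ or $0$, according as the gyrostatic momentum has at most one, exactly two, or three non-zero components.

{\rm(b)} For the periodic Volterra chain with $N\ge5$ particles $(r=\lfloor N/2\rfloor+1)$ one has $\nu<r$.

{\rm(c)} For the dressing chain of odd period $N\ge3$ $(r=(N+1)/2)$ one has $\nu=r$ if all parameters $\alpha_j$ are equal, and $\nu=2$ otherwise.

{\rm(d)} For the $\mathfrak{su}(2)$ Gaudin system with $N$ spins $(r=2N)$ one has $\nu=2$ if $N\ge4$, and $2\le\nu\le3$ if $N=3$.
\end{theorem}

Thus, apart from the dressing chain with equal parameters, the integrable cases found in \cite{PPS2} are the only ones in these families. In particular, the non-integrability suspected in the concluding section of \cite{PPS2} holds for all three systems named there, under the hypotheses of the theorem.

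The paper is organized as follows. Section \ref{S gen} recalls two tools for counting rational integrals. Section \ref{S res} contains the general criterion. Its idea is that of Poincar\'e's small parameter method in complex time, as developed for Hamiltonian flows by Kozlov and Ziglin (see \cite{Koz}). Formal expansions of integrals of $\Phi$ in $\ep$ were considered in \cite{Z1}. We use the rank of the obstructions to count the surviving integrals. Sections \ref{S ZV}--\ref{S G} treat the four families. No proof relies on computer algebra.

\section{Some general results on rational integrals}\label{S gen}

Assign real weights to the coordinates. For a rational function $F\ne0$, let $F^\circ$ be the quotient of the lowest weight parts of its numerator and denominator. We need the weighted form of a lemma of Ziglin \cite{Zig}.

\begin{lemma}\label{Ziglin}
A field $\bbC\subset K\subset\bbC(x)$ of transcendence degree $k$ contains $k$ functions whose lowest weight parts are algebraically independent.
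\end{lemma}
\begin{proof}
The weight is a valuation on $\bbC(x)$ for which the rational rank of the value group and the transcendence degree of the residue field add up to $n$. By Abhyankar's inequality for the extensions $K/\bbC$ and $\bbC(x)/K$, the corresponding sum for $K$ equals $k$. Take elements of $K$ whose weights form a rational basis of the value group of $K$, and elements of weight zero that give a transcendence basis of its residue field.
\end{proof}

If $F$ is an integral of $f$, then $F^\circ$ is an integral of the lowest weight part of the derivation $f\cdot\partial_x$. The following consequence is known, cf.\ \cite{CLZ}.

\begin{corollary}\label{equil}
Let $x^0$ be an equilibrium at which $f'$ is diagonalizable, with eigenvalues $\mu_1,\dots,\mu_n$.

{\rm(a)} If $\dot G=\kappa G$ with a rational function $G\neq0$ and a polynomial $\kappa$, then $\kappa(x^0)$ is an integer combination of the $\mu_j$.

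{\rm(b)} If the $\mu_j$ span a space of dimension $q$ over $\bbQ$, then $r\le n-q$.
\end{corollary}
\begin{proof}
Use diagonalizing coordinates centered at $x^0$, with rationally independent weights close to $1$. Then $G^\circ$ is a multiple of a Laurent monomial $x^m$, and the lowest terms of $\dot G=\kappa G$ give $\kappa(x^0)=\sum m_j\mu_j$. For integrals, $m$ lies in a lattice of rank $n-q$, and Lemma \ref{Ziglin} applies.
\end{proof}

\section{Defects and their residues}\label{S res}

Throughout this section $H=(H_1,\dots,H_r)$ is a set of independent polynomial integrals of $f$. Since $r$ is maximal, the field $K_0$ of all rational integrals of $f$ is algebraic over $\bbC(H)$. For a series $F=F_0+\ep F_1+\dots$ in $\bbC(x)[[\ep]]$ we write $\Delta F=F\circ\Phi-F$, so that $\Delta F=2\ep\dot F_0+O(\ep^2)$.

\begin{definition}
Polynomials $D_1,\dots,D_r$ are {\bf defects of order} $m\ge1$ of $H$ if there are series $\widehat H_a=H_a+O(\ep)$ with
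\[
\Delta\widehat H_a=\ep^{m+1}D_a+O(\ep^{m+2}).
\]
A pole of a solution $x(t)$ is {\bf stable} if all nearby solutions are single-valued along a small fixed circle around it. Its {\bf residue vector} is
\[
\rho=\Res\,\big(D_1(x(t)),\dots,D_r(x(t))\big)\,dt\in\bbC^r.
\]
\end{definition}

A common non-zero constant factor of the defects plays no role and will be dropped.

\begin{theorem}\label{test}
Let $\ep$ be generic. Then $\nu\le r$. Moreover:

{\rm(a)} If some stable pole has a non-zero residue vector, then $\nu\le r-1$.

{\rm(b)} Let the generic level set of $H$ be irreducible. Suppose that there are $l$ stable poles with linearly independent residue vectors, on solutions lying in one level set of $H$, and that the map $H$ is open at a point of each of these solutions. Then $\nu\le r-l$.
\end{theorem}

The level set in (b) may be singular. This will allow us to use special explicit solutions.

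\begin{proof}
Let $k_0$ be the field generated by the coefficients of $f$. The existence of $\nu$ independent integrals of a given degree is expressed by polynomial equations and inequations over $k_0(\ep)$. So the integrals can be chosen with coefficients algebraic over $k_0(\ep)$. Passing to symmetric functions of their Galois conjugates, we can choose them over $k_0(\ep)$ itself. As $\ep$ is generic, we may now regard it as an indeterminate.

Apply Lemma \ref{Ziglin} to the field of integrals of $\Phi$ in $\bbC(\ep,x)$, with weight $1$ for $\ep$ and weight $0$ for $x$. After division by powers of $\ep$, we obtain $\nu$ integrals $F=F_0+\ep F_1+\dots$ with independent leading terms $F_0$. These lie in $K_0$, so $\nu\le r$.

Every $\varphi\in K_0$ is locally an analytic function of $H$, and its partial derivatives with respect to the $H_a$ again lie in $K_0$. Taylor's formula therefore defines a series $\varphi(\widehat H)\in\bbC(x)[[\ep]]$, with
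\[
\Delta\varphi(\widehat H)=\ep^{m+1}\sum_a\frac{\partial\varphi}{\partial H_a}D_a+O(\ep^{m+2}).
\]
For each of our integrals $F$, write $F-F_0(\widehat H)=\ep^jG$ with $j=1$. The increment of this series is $O(\ep^{m+1})$. If $j<m$, this forces $\dot G_0=0$, and subtracting $\ep^jG_0(\widehat H)$ raises $j$ by one while changing the increment only by $O(\ep^{m+2})$. On reaching $j=m$ we get a rational function $G_0$ with
\begin{equation}\label{cohom}
2\dot G_0+\sum_a\frac{\partial F_0}{\partial H_a}D_a=0 .
\end{equation}

Fix a stable pole. For initial points $x$ near a point of its solution, the integrals $\rho_a(x)=\frac1{2\pi i}\oint D_a\,dt$ over the fixed circle are holomorphic in $x$. For generic $x$, the function $G_0$ is single-valued and meromorphic along the solution, and the coefficients in (\ref{cohom}) are constant. Hence
\begin{equation}\label{orth}
\sum_a\frac{\partial F_0}{\partial H_a}(x)\,\rho_a(x)=0 .
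\end{equation}
The $\nu$ covectors $\partial F_0/\partial H$ are independent at a generic point. This proves (a).

In case (b) we have $K_0=\bbC(H)$, so these covectors are rational functions of $H$. Choose a value of $H$ close to the given one at which they are regular and independent. By openness, this value is attained near each of the $l$ solutions. The $l$ vectors $\rho$ at these points remain independent, and all of them satisfy (\ref{orth}) with the same $\nu$ covectors. Thus $\nu+l\le r$.
\end{proof}

For the HK discretization the defects have a simple form.

\begin{proposition}\label{defects}
Let $H$ be a polynomial integral of $f$.

{\rm(a)} $\frac13H'''(\dot x,\dot x,\dot x)$ is a defect of order $2$.

{\rm(b)} Let $\deg H\le2$, with quadratic part $h(x,x)$, where $h$ is symmetric. Put $\bar x=(\wx+x)/2$ and $\delta=(\wx-x)/2$. Then
\begin{equation}\label{exact}
\Delta\big(H-\ep^2h(f,f)\big)=-8\ep^2\,h\big(Q(\delta),f'(\bar x)\delta\big).
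\end{equation}
In particular, $-8h(Q(\dot x),\ddot x)$ is a defect of order $4$.
\end{proposition}
\begin{proof}
Equation (\ref{Kahan}) reads $\delta=\ep(f(\bar x)-Q(\delta))$, so $\delta=\ep f+O(\ep^2)$. Differentiating $H'f=0$ twice in a direction $v$ gives
\begin{equation}\label{twice}
-2H'Q(v)=H'''(f,v,v)+2H''(f'v,v).
\end{equation}

(a) Taylor expansion at $\bar x$ yields
\[
\Delta H=\ep^3\big(-2H'Q(f)+\tfrac13H'''(f,f,f)\big)+O(\ep^4).
\]
By (\ref{twice}), $-2H'Q(f)$ is the time derivative of $H''(f,f)$. So we can take $\widehat H=H-\frac12\ep^2H''(f,f)$.

(b) Here $\Delta H=2H'(\bar x)\delta=-2\ep H'(\bar x)Q(\delta)=4\ep h(\delta,f'(\bar x)\delta)$, by (\ref{twice}). Furthermore, $f(\bar x\pm\delta)=\delta/\ep+2Q(\delta)\pm f'(\bar x)\delta$, whence
\[
\Delta h(f,f)=4h\big(\delta/\ep+2Q(\delta),f'(\bar x)\delta\big).
\]
These two formulas give (\ref{exact}).
\end{proof}

Below, $\equiv$ denotes equality of one-forms along a solution up to the differential of a single-valued function. Such forms have equal residues.

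\section{Zhukovski-Volterra system}\label{S ZV}

The equations of a free gyrostat are
\[
\dot x=x\times\omega,\qquad \omega=Ax+\beta,\qquad A={\rm diag}(A_1,A_2,A_3).
\]
In components, with $(i,j,k)$ a cyclic permutation of $(1,2,3)$,
\[
\dot x_i=\alpha_ix_jx_k+\beta_kx_j-\beta_jx_k,\qquad \alpha_i=A_k-A_j .
\]
The system is {\em asymmetric} if $\alpha_1\alpha_2\alpha_3\ne0$, which we assume. Adding a scalar matrix to $A$ does not change the equations, so we also assume $\det A\neq0$. We have $r=2$, with integrals
\[
C=\la x,x\ra,\qquad E=\la x,Ax\ra+2\la\beta,x\ra ,
\]
and we put $H_k=E-A_kC$. The HK discretization will be called dZV.

For $\beta=0$ and $H_1H_2H_3\ne0$, a level set is the affine part of a smooth elliptic curve, on which $dt$ is a holomorphic differential. Its four points at infinity give stable poles
\[
x_i=c_i/t+O(1),\qquad c_i=-\alpha_ic_jc_k\neq0 .
\]
The four vectors $(c_1,c_2,c_3)$ differ by changes of two signs, so they span $\bbC^3$. All this persists for small $\beta$. By the scaling $(x,\beta,t)\mapsto(\kappa x,\kappa\beta,t/\kappa)$, small $\beta$ is equivalent to fixed $\beta$ and large $C,E$.

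Write $u=\dot x$, and let $D(H)=h(u\times Au,\dot u)$ be the defects from Proposition \ref{defects}(b).

\begin{proposition}\label{ZV res}
For fixed $C,E$ and small $\beta$, the residue vector of $(D(C),D(E))$ is
\[
\frac34\sum_{k=1}^3\alpha_kc_k\,\beta_i\beta_j\,H_k^2\cdot(1,A_k)+O(|\beta|^3).
\]
\end{proposition}
\begin{proof}
Put $s=\la\beta,x\ra$ and $w=\la\omega,\omega\ra$. We have $\dot u=u\times\omega+x\times Au$ and $\la u,x\ra=\la u,\omega\ra=0$, so that $\la u,Ax\ra=-\dot s$. Lagrange's identity gives
\[
D(C)\,dt=\tfrac12\la u,u\ra\,dw+\la u,Au\ra\,ds .
\]
Since $\la u,u\ra=Cw-(E-s)^2$, the first term is $\equiv(s-E)w\,ds$. For the second term, let $\widehat A=(\det A)A^{-1}$. The Gram determinant of $x,\omega$ with respect to $A^{-1}$ gives
\[
\la u,Au\ra=\big(E+\la\beta,A^{-1}\beta\ra\big)\la x,\widehat Ax\ra-\det A\,\big(C+\la A^{-1}\beta,x\ra\big)^2 .
\]
By the Cayley-Hamilton theorem, $\la x,\widehat Ax\ra=w-2\la A\beta,x\ra+2s\tr A+{\rm const}$. Therefore
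\[
D(C)\,dt\equiv\Big(s\la Ax,Ax\ra-2E\la A\beta,x\ra-2C\la\widehat A\beta,x\ra\Big)ds+O(|\beta|^3).
\]
The displayed part is quadratic in $\beta$, so it can be evaluated on the curve with $\beta=0$. There $\la Ax,Ax\ra$ is an affine function of any one of the $x_i^2$, so the coefficient of $\beta_i^2$ is exact.

On the same curve, $H_3=\alpha_2x_1^2-\alpha_1x_2^2$ and $\la Ax,Ax\ra=-\alpha_2\alpha_3x_1^2+{\rm const}$. The coefficient of $\beta_1\beta_2$ is thus
\[
\equiv\la Ax,Ax\ra\,d(x_1x_2)+2\alpha_3H_3\,x_1dx_2\equiv\alpha_3\big(2H_3x_1-\tfrac23\alpha_2x_1^3\big)dx_2 .
\]
Substitute $x_1=(c_1/c_2)\,x_2\big(1+H_3/(\alpha_1x_2^2)\big)^{1/2}$, where $c_1/c_2=-\alpha_1c_3$ and $(c_1/c_2)^2=\alpha_1/\alpha_2$. The residue at $x_2=\infty$ is $\frac34\alpha_3c_3H_3^2$. Cyclic permutations give the first component of the residue vector.

Now let $\beta_3=0$, and put $X=\alpha_2x_1+\beta_1$, $Y=\alpha_1x_2-\beta_2$. Then
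\begin{equation}\label{XY}
\dot X=\alpha_2x_3Y,\qquad \dot Y=\alpha_1x_3X,
\end{equation}
and $\alpha_1X^2-\alpha_2Y^2=\alpha_1\alpha_2H_3+{\rm const}$. Since $u_1=x_3Y$ and $u_2=x_3X$,
\[
D(H_3)=\alpha_1\alpha_2u_3(u_2\dot u_1-u_1\dot u_2)=\alpha_1\alpha_2(\alpha_1X^2-\alpha_2Y^2)\,x_3^3\dot x_3
\]
has zero residue. Thus the residue of $D(E)-A_kD(C)$ vanishes on the plane $\beta_k=0$. Each monomial of degree at most two in $\beta$ omits some $\beta_k$, so this determines the second component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $H_1H_2H_3\neq0$ and replace $\beta$ by $\kappa\beta$ with small $\kappa$. The leading terms of the four residue vectors span the same space as the vectors $(1,A_k)$ with $\beta_i\beta_j\ne0$. Theorem \ref{test} gives $\nu\le1$ if two of the $\beta_k$ are non-zero, and $\nu=0$ if all three are.

The lower bounds are known \cite[Sect.~7]{PPS2}. If $\beta_3=0$, diagonalizing (\ref{XY}) shows that dZV preserves
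\[
\frac{\alpha_1X^2-\alpha_2Y^2}{1-\ep^2\alpha_1\alpha_2x_3^2}.
\]
If also $\beta_2=0$, the analogous modification of $H_2$ is a second, independent integral.
\end{proof}

\section{Volterra chain}\label{S V}

The periodic Volterra chain is
\[
\dot x_i=x_i\ell_i,\qquad \ell_i=x_{i+1}-x_{i-1},\qquad i\in\mathbb Z/N\mathbb Z .
\]
It has $\lfloor N/2\rfloor+1$ independent polynomial integrals, one of which can be taken to be $\Pi=x_1\cdots x_N$; see \cite{FV}. Its HK discretization dVC$_N$ is integrable for $N=3,4$ \cite{PPS2}. As the vector field is homogeneous, the maps with different $\ep\ne0$ are linearly conjugate.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $g=\lfloor N/2\rfloor$. Consider the equilibrium with $x_{2j-1}=a_j$ for $1\le j\le g$ and all other coordinates zero, where the $a_j$ are rationally independent. The linearization is diagonalizable, and its non-zero eigenvalues are the values of $\ell_i$ at the empty sites. They span a space of dimension $g-1$ over $\bbQ$ if $N$ is even, and of dimension $g$ if $N$ is odd. In both cases Corollary \ref{equil} gives $r=g+1$.

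Since $\sum\ell_i=0$, the defect of $\Pi$ from Proposition \ref{defects}(a) is
\[
2\Pi\sum_{i<j<k}\ell_i\ell_j\ell_k=\tfrac23\Pi\sum_i\ell_i^3 .
\]
Replace $x_0,x_1,x_2,x_3$ by $\xi=1/x_1$, $\sigma=x_1+x_2$, $a=x_0x_1$, $b=x_2x_3$. Then $x_0=a\xi$, $x_3=b\xi/(\sigma\xi-1)$, and
\[
\dot\xi=1-\sigma\xi+a\xi^2,\quad \dot\sigma=b-a,\quad \dot a=a(\sigma-x_0-x_{-1}),\quad \dot b=b(x_3+x_4-\sigma).
\]
The system is regular at $\xi=0$ and transversal to this hyperplane. We obtain stable poles with
\[
x_1=\frac1t+\frac\sigma2+\dots,\quad x_2=-\frac1t+\frac\sigma2+\dots,\quad x_0=at+\dots,\quad x_3=-bt+\dots,
\]
where the values of $\sigma,a,b,x_4,\dots,x_{N-1}$ at $t=0$ are arbitrary. Up to regular terms,
\[
\tfrac13\sum\ell_i^3=x_1^2(x_3-x_{-1})+x_2^2(x_4-x_0)+x_1x_{-1}^2-x_2x_4^2 .
\]
For $N\ge5$ its residue is
\[
-a-b+x_{-1}(x_{-1}+x_{-2}-\sigma)+x_4(x_4+x_5-\sigma),
\]
evaluated at $t=0$. For generic data, neither this number nor $\Pi=ab\,x_4\cdots x_{N-1}$ vanishes. Theorem \ref{test}(a) applies.
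\end{proof}

\section{Dressing chain}\label{S DC}

Let $N=2g+1\ge3$. The dressing chain \cite{VS} is
\begin{equation}\label{DC}
\dot x_j+\dot x_{j+1}=x_j^2+\alpha_j-x_{j+1}^2-\alpha_{j+1},\qquad j\in\mathbb Z/N\mathbb Z,
\end{equation}
or, equivalently, $\dot x_j=\sum_{l=1}^{N-1}(-1)^l(x_{j+l}^2+\alpha_{j+l})$. Its HK discretization will be called dDC$_N$. Put $u_j=x_j^2+\dot x_j+\alpha_j=x_{j-1}^2-\dot x_{j-1}+\alpha_{j-1}$ and
\[
T_j=\begin{pmatrix}-x_j&1\\x_j^2+\alpha_j-\lambda&-x_j\end{pmatrix},\qquad
U_j=\begin{pmatrix}0&1\\u_j-\lambda&0\end{pmatrix}.
\]
Then $\dot T_j=U_{j+1}T_j-T_jU_j$. The matrix
\[
M=T_N\cdots T_1=\begin{pmatrix}\tau/2-v&b\\c&\tau/2+v\end{pmatrix}
\]
satisfies $\dot M=[U_1,M]$. The $g+1$ coefficients of $\tau(\lambda)$ are independent integrals \cite{VS}. The polynomial $b(\lambda)$ has leading term $(-\lambda)^g$, while $\deg v<g$, and
\[
v^2+bc=F(\lambda):=\tfrac14\tau^2-\prod_j(\lambda-\alpha_j).
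\]

\subsection{Integrals of the flow}

\begin{proposition}\label{DC flow}
One has $r=g+1$, and the generic level set of $\tau$ is irreducible.
\end{proposition}
\begin{proof}
Lemma \ref{Ziglin}, with all weights equal to $-1$, reduces the inequality $r\le g+1$ to the case $\alpha_j=0$. Denote $r$ by $r_N$ in this case, so that $r_1=1$.

Use the coordinates $y_1=x_1+x_2$, $y_2=x_2+x_3$, $x_3,\dots,x_N$, with weights $1,\sqrt2,0,\dots,0$. The lowest weight part of the system consists of the chain of period $N-2$ for $x_3,\dots,x_N$ and of the equations $\dot y_1=2x_3y_1$, $\dot y_2=-2x_3y_2$. The lowest part of an integral is therefore $G(x_3,\dots,x_N)\,y_1^ky_2^l$ with $\dot G=2(l-k)x_3G$.

At the equilibrium $x_3=\dots=x_N=1$, the linearization of the shorter chain is real and skew-symmetric. Its eigenvalues are imaginary, so $k=l$ by Corollary \ref{equil}(a). Hence $G$ is an integral of the shorter chain, and Lemma \ref{Ziglin} gives $r_N\le r_{N-2}+1$.

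For generic $\tau$, the polynomial $F$ has $2g+1$ simple roots, and $\tau(\alpha_j)\ne0$ for all $j$. Assign to $M$ the divisor $\sum_j(\gamma_j,v(\gamma_j))$, where $\gamma_1,\dots,\gamma_g$ are the zeros of $b$. This identifies the matrices of the above form with an open subset of the $g$-th symmetric power of the curve $\eta^2=F(\lambda)$, see \cite[Ch.~IIIa]{Mum}.

Moreover, $M$ determines $x$. Indeed, $M(\alpha_N)\neq0$ has image spanned by $(1,-x_N)^{\rm T}$; the matrix $T_N^{-1}MT_N$ gives $x_{N-1}$ in the same way, and so on. The level set, of pure dimension $g$, thus injects into an irreducible variety of dimension $g$, and is irreducible.
\end{proof}

\subsection{The defects}
It is convenient to compare dDC$_N$ with an integrable scheme. Let $a_j=((2\ep)^{-2}-\alpha_j)^{1/2}$ and $k=((2\ep)^{-2}-\lambda)^{1/2}$, with the branches asymptotic to $1/(2\ep)$. Define $\wx=\Psi(x)$ by
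\begin{equation}\label{Psi}
(a_j-x_j)(a_j+\wx_j)=(a_{j+1}+x_{j+1})(a_{j+1}-\wx_{j+1}).
\end{equation}
This is a chain of Darboux transformations of a discrete Schr\"odinger operator, of the kind known from the discrete-time Volterra lattice \cite{SZ}. We verify the property that we need.

\begin{proposition}\label{DC def}
The map $\Psi$ preserves a polynomial $\widehat\tau(\lambda)=\tau(\lambda)+O(\ep)$ of degree $g$. If all $\alpha_j=0$, then $\Psi=\Phi$. In general, the coefficients of
\[
D(\lambda)=\sum_{j}\alpha_j\,\dot x_j\,\frac{\partial\tau(\lambda)}{\partial x_j}
\]
are, up to the factor $-4$, defects of order $2$ for dDC$_N$.
\end{proposition}
\begin{proof}
Omitting the index $j$, set
\[
\mathcal T(x)=\begin{pmatrix}-k\frac{a+x}{a-x}&\frac a{a-x}\\[3pt]-a(a+x)&k\end{pmatrix},\qquad
V(z)=\begin{pmatrix}0&1\\-z&2k\end{pmatrix}.
\]
Multiplying out, we find
\begin{multline*}
\mathcal T(\wx)\,V\big((a+x)(a-\wx)\big)=V\big((a-x)(a+\wx)\big)\,\mathcal T(x)\\
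=\begin{pmatrix}-a(a+x)&k\\-k(a+x)(a-\wx)&2k^2-a(a+\wx)\end{pmatrix}.
\end{multline*}
So (\ref{Psi}) preserves $\widehat\tau=(2\ep k)^{-1}\tr(\mathcal T_N\cdots\mathcal T_1)$. Conjugation by $\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$ brings $\mathcal T$ to the form
\[
\frac1{a-x}\begin{pmatrix}-kx&a\\a(x^2+\alpha-\lambda)&-kx\end{pmatrix}=T+O(\ep).
\]
Every term of the trace contains an even number of off-diagonal entries, hence an odd power of $k$. Thus $\widehat\tau$ is a polynomial of degree $g$ in $\lambda$, and it tends to $\tau$.

Expanding (\ref{Psi}) and solving for the differences gives
\[
a_j(\wx_j-x_j)=\sum_{l=1}^{N-1}(-1)^l(x_{j+l}\wx_{j+l}+\alpha_{j+l}).
\]
This is dDC$_N$ with $1/(2\ep)$ replaced by $a_j$. Since $2\ep a_j=1-2\ep^2\alpha_j+O(\ep^4)$, we have $\Phi_j-\Psi_j=-4\ep^3\alpha_jf_j+O(\ep^4)$. Hence $\Delta\widehat\tau=-4\ep^3D+O(\ep^4)$.
\end{proof}

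\subsection{The residues}

\begin{proposition}\label{DC res}
If $\alpha_1\ne\alpha_2$, then a generic level set of $\tau$ carries $g-1$ stable poles with linearly independent residue vectors.
\end{proposition}
\begin{proof}
We first construct the poles. Write
\[
T_2T_1=\begin{pmatrix}P_1-\lambda&-y\\ \lambda y-w&P_2-\lambda\end{pmatrix},\qquad y=x_1+x_2,\quad P_j=x_jy+\alpha_j .
\]
The map $(x_1,x_2)\mapsto(y,w,P_1,P_2)$ is birational onto the surface
\[
\Sigma:\qquad P_1+P_2=y^2+\alpha_1+\alpha_2,\qquad P_1P_2-yw=\alpha_1\alpha_2 .
\]
The derivatives $\dot x_3,\dots,\dot x_N$, and hence $u_1$ and $u_3$, depend on $x_1,x_2$ only through $x_1^2+\alpha_1-x_2^2-\alpha_2=P_1-P_2$. By the Lax equation for $T_2T_1$, the vector field is polynomial on $\Sigma\times\bbC^{N-2}$.

This variety is smooth along the hypersurface $Z=\{y=0,\ P_1=\alpha_2,\ P_2=\alpha_1\}$, and there $\dot y=\alpha_2-\alpha_1\neq0$. So every solution that crosses $Z$ at $t=0$ has a stable pole with $x_1=(P_1-\alpha_1)/y=1/t+O(1)$. The quantities $M$, $u_1$ and $x_3,\dots,x_N$ are holomorphic at $t=0$.

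Since $\sum\dot x_j\,\partial\tau/\partial x_j=0$, we may replace each coefficient $\alpha_j$ in $D$ by $\alpha_j-\alpha_2$. Then only the term with $j=1$ is singular. Write $x=x_1$, $u=u_1$, $\Lambda=\lambda-\alpha_1$. The equation $\dot M=[U_1,M]$ gives
\begin{equation}\label{Herm}
\dot b=2v,\qquad c=(u-\lambda)b-\tfrac12\ddot b,\qquad \dddot b=4(u-\lambda)\dot b+2\dot ub .
\end{equation}
From $\partial\tau/\partial x_1=\tr(MT_1^{-1}\partial T_1/\partial x_1)$ we obtain
\[
\Lambda\frac{\partial\tau}{\partial x_1}=2xv+c-(x^2+\Lambda)b=\frac{d}{dt}(xb)-\frac12\ddot b-2\Lambda b .
\]
Regularity of $u=x^2+\dot x+\alpha_1$ implies $x=1/t+e_1t+e_2t^2+\dots$ and $u=\alpha_1+3e_1+4e_2t+\dots$. With $b=\sum b_mt^m$, we find
\[
\Res\Lambda\,\dot x\frac{\partial\tau}{\partial x_1}\,dt=b_3-2e_1b_1-4e_2b_0+2\Lambda b_1 .
\]
By (\ref{Herm}), $6b_3=4(3e_1-\Lambda)b_1+8e_2b_0$. Therefore
\begin{equation}\label{DCres}
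\Res D(\lambda)\,dt=\frac43(\alpha_1-\alpha_2)\left.\Big(2v-\frac{\dot u\,b}{2(\lambda-\alpha_1)}\Big)\right|_{t=0}.
\end{equation}

On $Z$ the second column of $M$ is divisible by $\lambda-\alpha_1$. So the divisor of $M$ contains the point $(\alpha_1,-\tau(\alpha_1)/2)$; let $\gamma_2,\dots,\gamma_g$ be the remaining zeros of $b$. The coefficient of $\lambda^g$ in the last equation of (\ref{Herm}) shows that (\ref{DCres}) has degree at most $g-2$. When the zeros of $b$ are distinct, (\ref{DCres}) is thus a fixed non-zero multiple of the polynomial interpolating $v$ at $\gamma_2,\dots,\gamma_g$.

As the flow is transversal to $Z$, a generic level set meets $Z$ in a variety of dimension $g-1$. On it, $M$ determines $x_N,\dots,x_3$ as in Proposition \ref{DC flow}, and then $w$. So this variety maps onto a dense subset of the irreducible $(g-1)$-dimensional family of divisors containing the above point. The residues therefore span the same space as the interpolation polynomials of this whole family. Within the family one can change the sign of any single $v(\gamma_j)$, $j\ge2$. Hence the span contains all $g-1$ Lagrange basis polynomials.
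\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
If all $\alpha_j$ are equal, we may take them to be zero, and the coefficients of $\widehat\tau$ are $g+1$ independent rational integrals of $\Phi$. Otherwise $\alpha_1\ne\alpha_2$ after a cyclic renumbering. A generic value of $\tau$ is regular, so Theorem \ref{test}(b) gives $\nu\le(g+1)-(g-1)=2$.

One integral is $\sum x_j$. The chain has a constant Poisson structure and the cubic Hamiltonian $H=\sum(x_j^3/3+\alpha_jx_j)$. By \cite{CMOQ}, $\Phi$ therefore also preserves $H+\frac23\ep H'(1-\ep f')^{-1}f$.
\end{proof}

\section{$\mathfrak{su}(2)$ rational Gaudin system with $N$ spins}\label{S G}

Let $p\in\mathbb R^3$ be a unit vector and let $\lambda_1,\dots,\lambda_N$ be distinct. The equations are
\[
\dot y_i=\Big(\lambda_ip+\sum_{j=1}^Ny_j\Big)\times y_i,\qquad 1\le i\le N .
\]
We call the HK discretization dG$_N$. It is integrable for $N=2$ \cite{PPS2}. From now on $N\ge3$.

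\subsection{Polynomial form}
The coefficients of
\[
L(\lambda)=\prod_i(\lambda-\lambda_i)\cdot\Big(p+\sum_i\frac{y_i}{\lambda-\lambda_i}\Big)
\]
are affine coordinates on the phase space, and $\dot L=(\lambda p+\sum y_j)\times L$. Shift $\lambda$ by $\sum\lambda_i/(N-1)$ and multiply the time by $-i$. The system becomes
\begin{equation}\label{Lax}
\dot L=[W,L],\qquad W=\lambda p+L_1,\qquad L=\lambda^Np+\lambda^{N-1}L_1+\dots+L_N,
\end{equation}
with $[a,b]=i\,a\times b$. It is homogeneous when $L_j$ has weight $j$, so the maps with different $\ep\neq0$ are conjugate.

We use a complex basis in which $p=(1,0,0)$ and, for $L=(A,X,Y)$,
\[
\la L,L\ra=A^2+X^2-Y^2,
\]
\[
[W,L]=(W_YX-W_XY,\ W_AY-W_YA,\ W_AX-W_XA).
\]
Note that $\la[a,b],[c,d]\ra=\la a,d\ra\la b,c\ra-\la a,c\ra\la b,d\ra$.

The $2N$ lower coefficients of the monic polynomial $R(\lambda)=\la L,L\ra$ are independent integrals of degree at most two. A generic level set is an open subset of the generalized Jacobian of the curve $\eta^2=R(\lambda)$, on which the flow is linear \cite{Gav}. So it is irreducible, and generic solutions are meromorphic in $t$. By continuity, every pole of every solution is stable.

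The map $L\mapsto R$ is open wherever $\deg(X+Y)=\deg(X-Y)=N-1$. Indeed, for $R'$ close to $R$, adjust the coefficient of $\lambda^{N-1}$ in $A$ so that $\deg(R'-A^2)=2N-2$. By continuity of roots, $R'-A^2$ has a factorization close to $(X+Y)(X-Y)$.

Finally, $r=2N$. To see this, linearize at the equilibrium $L=P(\lambda)p$, where $P$ is monic with roots $\mu_j$, and put $s=-\sum\mu_j$. The linearization is
\[
\delta L\mapsto\big[p,\ (\lambda+s)\delta L-P\,\delta L_1\big].
\]
Its eigenvalues are $0$ and $\pm(\mu_j+s)$. The $N$ numbers $\mu_j+s$ can be chosen rationally independent, and Corollary \ref{equil} applies.

\subsection{The defects and their residues}
Write $W=zp+S$, where $z=\lambda+\la p,L_1\ra$ and $\la p,S\ra=0$. The number $\la p,L_1\ra$ is an integral. By Proposition \ref{defects}(b), the defects of $R$ are the coefficients of
\[
D=\la[\dot S,\dot L],\ddot L\ra .
\]
Put $w=\la S,S\ra$ and $y=\la W,L\ra$. We have $\ddot L=[\dot S,L]+[W,\dot L]$, $\dot y=\la\dot S,L\ra$, and $\la\dot L,\dot L\ra=y^2-(z^2+w)R$. Hence
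\[
D=\dot y\,\la\dot S,\dot L\ra-\tfrac12\dot w\,\la\dot L,\dot L\ra,\qquad \la\dot S,\dot L\ra=\ddot y-\la\ddot S,L\ra,
\]
and so
\begin{equation}\label{Gred}
D\,dt\equiv\big(wy-\la\ddot S,L\ra\big)\,dy .
\end{equation}

We evaluate this on a family of solutions with $N=3$. Let $a,b,c,e,k$ be constants, and let $u=-2/t+O(1)$ solve
\[
\dot u^2=(c-\tfrac12u^2)^2+2au-e,\qquad \ddot u=\tfrac12u^3-cu+a .
\]
Put $\zeta=z-k$, $\sigma=\zeta^2-b^2$, $G=\sigma+c-\frac12u^2$, and
\[
S_0=(0,u,b),\qquad L_0=(\zeta G+b\dot u,\ \sigma u+a,\ bG+\zeta\dot u).
\]
Substitution shows that $\dot L_0=[\zeta p+S_0,L_0]$ and
\begin{equation}\label{R3}
\la L_0,L_0\ra=\sigma^3+2c\sigma^2+e\sigma+a^2 .
\end{equation}
Let $S$ and $L$ be the images of $S_0$ and $L_0$ under the rotation $\exp(kt[p,\cdot\,])$. Then $\dot L=[zp+S,L]$.

\begin{proposition}\label{G res}
For these solutions, with $K=k^2-3k\zeta-2c$,
\[
\Res_{t=0}D\,dt=-kb\,\big(K(2a^2-e\sigma)+6a^2\sigma\big).
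\]
\end{proposition}
\begin{proof}
The vector $\ddot S$ is the image of $(0,\ \ddot u+k^2u,\ 2k\dot u+k^2b)$ under the rotation, and $w=u^2-b^2$. We find
\[
y=y_*(u)+kb\dot u,\qquad y_*=(\sigma+k\zeta)(\sigma+c)+au+\tfrac12(\sigma-k\zeta)u^2,
\]
\[
\la\ddot S,L\ra-wy=m(u)-kb\,\kappa\,\dot u,\qquad \kappa=2\sigma+2c+k\zeta-b^2 ,
\]
where
\begin{align*}
m&=-\tfrac12au^3+m_2u^2+a(k^2-c+\sigma-4k\zeta+b^2)u+{\rm const},\\
m_2&=(k^2-c)\sigma+2ck\zeta+\tfrac12k^2b^2-(\sigma+k\zeta)(\sigma+c)+\tfrac12b^2(\sigma-k\zeta).
\end{align*}
The forms $m\,y_*'\,du$ and $\dot u\,d\dot u$ are exact. So (\ref{Gred}) gives $D\,dt\equiv kb\,(\kappa y_*'+m')\,\dot u\,du$, with
\[
\kappa y_*'+m'=-\tfrac32au^2+\sigma Ku+a(K+3\sigma+3c).
\]
It remains to take the residue at $u=\infty$, using
\[
\dot u=\tfrac12u^2-c+2au^{-1}-eu^{-2}+4ac\,u^{-3}+\dots\qedhere
\]
\end{proof}

Fix $k\ne0$, and choose
\[
a^2=b^2(b^2-1)^2,\qquad e=3b^4-4b^2+1,\qquad 2c=3b^2-2 .
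\]
Then (\ref{R3}) equals $\zeta^2(\zeta^2-1)^2$ for every $b$. The residue, divided by $-kb$, becomes
\[
e\big(3k\zeta^3-(k^2+2)\zeta^2\big)+3(2a^2+eb^2)(\zeta^2-k\zeta)+\big((k^2-2c)(2a^2+eb^2)-6a^2b^2\big).
\]
The three coefficients are polynomials in $b^2$ of degrees $2$, $3$ and $4$, with leading coefficients $3$, $15$ and $-21$. So they are linearly independent. As $b$ varies, the residues therefore span the kernel of the functional $\ell_k$ on cubic polynomials given by
\begin{equation}\label{ell}
\ell_k(1)=0,\qquad \ell_k(\zeta)=1,\qquad \ell_k(\zeta^2)=k,\qquad \ell_k(\zeta^3)=\tfrac13(k^2+2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(d)]
For $k=2,\dots,N-1$, multiply the above solutions $L$ by $\prod(z-j)$, taken over $1\le j\le N$ with $j\ne k-1,k,k+1$. The products have degree $N$ and satisfy $\dot L=[zp+S,L]$. With $z=\lambda+s$ and $s=(1+\dots+N)/(N-1)$, they are solutions of (\ref{Lax}). All of them lie in the level set $R=\prod_{j=1}^N(z-j)^2$. The map $L\mapsto R$ is open at their points with $u\ne\pm b$.

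The defect $D$ is multiplied by the square of the extra factor. Hence the residues of $D/R$ for a given $k$ span the hyperplane $\ell_k(q)=0$ in the four-dimensional space
\[
E_k=\Big\{\frac{q(\zeta)}{\zeta^2(\zeta^2-1)^2}:\ \deg q\le3\Big\},\qquad \zeta=z-k .
\]
For $N=3$, Theorem \ref{test}(b) gives $\nu\le6-3=3$.

Let $N\ge4$. Passing from $k$ to $k+1$ adds a new double pole, so the sum of all $E_k$ has dimension at least $4+2(N-3)=2N-2$. Consider a functional on this sum that vanishes on all residues. Its restriction to $E_k$ is $c_k\ell_k$ for some constant $c_k$. The functions $\zeta^{-2}(\zeta-1)^{-2}$ and $\zeta^{-1}(\zeta-1)^{-2}$ belong to both $E_k$ and $E_{k+1}$. Evaluating on them with the help of (\ref{ell}) gives
\[
(k+2)\,c_k=(k-1)\,c_{k+1},\qquad (k^2+6k+5)\,c_k=(k^2-k-3)\,c_{k+1}.
\]
The determinant of this system is $\pm(2k+1)^2\neq0$, so all $c_k$ vanish. The residues thus span a space of dimension at least $2N-2$, and Theorem \ref{test}(b) gives $\nu\le2$.

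For the lower bound, $\la p,L_1\ra$ is a linear integral. Next, apply (\ref{exact}) to the integral $\la L_1,L_1\ra+2\la p,L_2\ra$. Its quadratic part involves only $L_1$, while the equation $\dot L_1=[p,L_2]$ has no quadratic part. So the right-hand side of (\ref{exact}) vanishes, and
\[
\la L_1,L_1\ra+2\la p,L_2\ra-\ep^2\big\la[p,L_2],[p,L_2]\big\ra
\]
is a second integral of dG$_N$. For $N=2$ this polynomial integral was found in \cite{PPS2}.
\end{proof}

\section{Conclusions}

The number of rational integrals of an HK discretization can be bounded by a local computation on the differential equation. For the asymmetric gyrostat, the dressing chain and the Gaudin system with $N\ge4$, the bound is attained. In the last two families only two integrals survive, however large $N$ is, unless the parameters of the chain coincide.

Several questions remain open. We have not determined the exact value of $\nu$ for the Volterra chain, nor decided between $\nu=2$ and $\nu=3$ for three Gaudin spins. The axially symmetric gyrostat is not covered. For the gyrostat and the dressing chain, a countable set of step sizes is excluded. Finally, Theorem \ref{test} gives only a necessary condition for integrability, and it says nothing about the algebraic entropy of the maps.

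\end{document}
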